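\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\col}{col}

\title[Perfect hash families over large alphabets]{Perfect hash families over large alphabets:\\ the leading constant and the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code of length $N$ over $q$ symbols is a \emph{$t$-hash code}, or perfect hash family, if any $t$ of its words have pairwise different symbols in some coordinate. Blackburn and Wild showed that such a code has at most $(t-1)q^{\lceil N/(t-1)\rceil}$ words. For fixed $t,N$ and large $q$, we prove that this bound is asymptotically sharp whenever $t-1$ divides $N$, and that its exponent is correct for every $N$. The same follows for separating hash families of every type, which answers a question of Blackburn, Etzion, Stinson and Zaverucha.
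\end{abstract}

\maketitle

\section{Introduction}

In the early 1980s, Mehlhorn \cite{Meh} and Fredman and Koml\'os \cite{FK} studied how many hash functions are needed if every $t$ keys are to be stored without a collision by one of them. Listing the hash values of each key turns this into a problem about codes.

\begin{definition}
For a set $X$ of words of length $N$, let $\col(X)\subseteq[N]$ be the set of coordinates in which some two distinct words of $X$ agree. A set $C\subseteq[q]^N$ is a \emph{$t$-hash code} if $\col(X)\ne[N]$ for every $X\subseteq C$ with $|X|=t$. The largest size of such a code is denoted by $p_t(N,q)$.
\end{definition}

We consider fixed $t\ge3$ and $N$, and all asymptotics are as $q\to\infty$. Blackburn and Wild \cite{BW} proved that
\begin{equation}\label{eqn:BW}
p_t(N,q)\le (t-1)\,q^{\lceil N/(t-1)\rceil}.
\end{equation}
The general lower bound is $\Omega(q^{N/(t-1)})$, by a random construction \cite{B00}. This leaves two gaps.

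When $N=(t-1)m$ the gap is a constant factor. Blackburn and Wild constructed linear $t$-hash codes with $q^m$ words for large prime powers $q$, so the leading constant lies between $1$ and $t-1$. For $m=1$ it equals $t-1$; see Shangguan and Ge \cite{SG}. As far as we know, it has not been determined for any $t\ge3$ and $m\ge2$. Our first result determines it in all cases.

\begin{theorem}\label{thm:const}
For all $t\ge3$ and $m\ge1$ we have
\[
p_t\big((t-1)m,q\big)=(t-1)q^m+o(q^m).
\]
\end{theorem}

When $t-1$ does not divide $N$ the gap is a power of $q$. Blackburn, Etzion, Stinson and Zaverucha \cite{BESZ} asked, for the wider class of separating hash families defined below, whether there are always codes with $q^{\lceil N/(t-1)\rceil-\eps}$ words for large $q$. Shangguan and Ge \cite{SG} confirmed this for $N=t\in\{3,4\}$, and Wei, Zhang and Ge \cite{WZG} did so for all $N=t$. Our second result covers every length.

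\begin{theorem}\label{thm:exp}
For all $t\ge3$ and $N\ge1$ we have
\[
p_t(N,q)=q^{\lceil N/(t-1)\rceil-o(1)}.
\]
\end{theorem}

The $o(1)$ cannot be dropped in general, since $p_t(t,q)=o(q^2)$ \cite{GSW,SG}.

Both theorems carry over to two related kinds of codes. A code is a \emph{separating hash family of type $\{w_1,\dots,w_s\}$} if, for any disjoint sets of codewords $X_1,\dots,X_s$ with $|X_j|=w_j$, there is a coordinate in which no two words from different sets agree. The types $\{1,w\}$ and $\{w,w\}$ give frameproof and secure frameproof codes. A $t$-hash code is separating of every type with $w_1+\dots+w_s=t$, and Bazrafshan and Trung \cite{BT} proved the bound \eqref{eqn:BW} for each such type with $s\ge2$.

A code is \emph{$w$-parent-identifying} if, whenever a word $z$ can be assembled coordinate by coordinate from at most $w$ codewords, all sets of at most $w$ codewords from which $z$ can be assembled have a common member. For $t=\lfloor(w/2+1)^2\rfloor$, every $t$-hash code with at least $t$ words has this property \cite{BCEKZ}, and Alon and Stav \cite{AS} proved the bound \eqref{eqn:BW} for all codes with the property. So we obtain the following.

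\begin{corollary}\label{cor:shf}
Theorems \ref{thm:const} and \ref{thm:exp} remain true if $p_t(N,q)$ is replaced by the largest size of either
\begin{enumerate}
\item a separating hash family of type $\{w_1,\dots,w_s\}$, where $s\ge2$ and $t=\sum w_j\ge3$, or
\item a $w$-parent-identifying code, where $w\ge2$ and $t=\lfloor(w/2+1)^2\rfloor$.
\end{enumerate}
\end{corollary}

In particular, the question from \cite{BESZ} has a positive answer for all parameters. The frameproof case of the corollary was known: the exponent is due to Blackburn \cite{B03} and the constant to Liu, Ma and Shangguan \cite{LMS}.

Our proofs also apply when several separating coordinates are required, as for the hash distance of \cite{BBDK}. Let $p_t(N,q,\lambda)$ be the largest size of a code $C\subseteq[q]^N$ in which $|\col(X)|\le N-\lambda$ for every set $X$ of $t$ codewords. Let $\mu(N,m,s)$ be the largest size of a family of $m$-subsets of $[N]$ with no $s$ pairwise disjoint members.

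\begin{theorem}\label{thm:general}
Let $t\ge3$ and $1\le\lambda\le N$, and put $m=\lceil(N-\lambda+1)/(t-1)\rceil$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N-\lambda+1=(t-1)m$, then
\[
\lim_{q\to\infty}\frac{p_t(N,q,\lambda)}{q^m}=\frac{\binom Nm}{\binom Nm-\mu(N,m,t-1)}.
\]
\item In all cases, $q^m\exp\big(-O((\log q)^{2/3})\big)\le p_t(N,q,\lambda)\le(t-1)q^m$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:const} and \ref{thm:exp} are the case $\lambda=1$. We prove (a) by packing gadgets, following the method that Bennett, Cushman and Dudek \cite{BCD} used for the generalized Ramsey number $f(n,5,8)$. Part (b) has a separate, algebraic proof.

\section{Gadget packing and sharable cells}\label{sec:warmup}

A good packing is often built from copies of a fixed finite structure, called a gadget. Each copy uses some resources itself and needs certain others to stay unused. The second requirement can be made almost free, since one unused resource can serve many copies. Frankl and F\"uredi \cite{FF} exploited this in their theorem on induced packings, which is also the starting point of the frameproof codes in \cite{LMS}. Glock \cite{G19} exploited it for the Brown--Erd\H{o}s--S\'os problem.

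In harder problems one must also exclude configurations spread over several copies. This is the purpose of the conflict-free matching theorems of Delcourt and Postle \cite{DP} and of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}; see \cite{GJKKLP} for an application to gadgets. The version we follow is that of \cite{BCD}. There, a sparse random set of edges is declared \emph{sharable} in advance, every non-edge of a gadget must land in this set, and a conflict-free matching selects the copies.

As a warm-up, take $t=3$ and $N=4$. For now, call a choice of two coordinates and a symbol in each a \emph{cell}, so that there are $6q^2$ cells. In a linear code of dimension $2$ and distance $3$, every word uses six cells of its own, and this gives $q^2$ words. Consider instead the $k^3$ words
\begin{equation}\label{eqn:example}
\big(a,\ b,\ c,\ (a,b,c)\big),\qquad a,b,c\in[k],
\end{equation}
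where the triple in the last coordinate is a single symbol. They form a $3$-hash code and use only $3k^3+3k^2$ cells. If we could tile almost all cells with copies of this gadget, with the coordinates permuted in all ways, we would get nearly $2q^2$ words.

There is an obstacle. Let $x$ and $y$ be words of \eqref{eqn:example} that differ only in the choice of $a$. They agree in coordinates $2$ and $3$, so no third word $z$ may have $z_1=x_1$ and $z_4=y_4$. In this way each copy needs $3(k^4-k^3)$ further cells to stay empty, far more than it uses. These are the cells that we will make sharable. The issue does not arise for frameproof codes, where only agreements with one distinguished word matter.

\section{Upper bound}\label{sec:upper}

The upper bounds in Theorem \ref{thm:general} follow from a standard count (compare \cite{B03,BW}). We include it because its equality case dictates the gadget.

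A \emph{point} is a pair $(i,a)$ consisting of a coordinate and a symbol, and we identify a word with its set of $N$ points. A \emph{cell} is a set of $m$ points in distinct coordinates, and these coordinates form its \emph{support}. There are $\binom Nm q^m$ cells, and a word contains exactly one cell with each support. A word $x$ of a code $C$ \emph{owns} the set $T\in\binom{[N]}m$ if no other word of $C$ contains the cell of $x$ with support $T$.

Let $C$ be a code as in the definition of $p_t(N,q,\lambda)$. We may assume $|C|\ge t$. Suppose $x\in C$ owns none of $T_1,\dots,T_{t-1}$. For each $j$ choose $y_j\in C\setminus\{x\}$ that agrees with $x$ on $T_j$, and extend $\{x,y_1,\dots,y_{t-1}\}$ to a set $X$ of $t$ codewords. Every $T_j$ lies in $\col(X)$, so
\begin{equation}\label{eqn:own}
|T_1\cup\dots\cup T_{t-1}|\le N-\lambda.
\end{equation}

Now fix $t-1$ sets of size $m$ whose union has at least $N-\lambda+1$ elements. Each word owns one of them, and each set is owned by at most $q^m$ words. Hence $|C|\le(t-1)q^m$.

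Next suppose $N-\lambda+1=(t-1)m$, and write $\mu=\mu(N,m,t-1)$. By \eqref{eqn:own}, the sets that a given word does not own include no $t-1$ pairwise disjoint ones, so there are at most $\mu$ of them. Counting owned cells gives
\begin{equation}\label{eqn:upper}
|C|\left(\binom Nm-\mu\right)\le\binom Nm q^m,
\end{equation}
which is the upper bound in (a).

Finally let $\lambda=1$, so that $N=(t-1)m$. A family with no $t-1$ disjoint members misses a part of every partition of $[N]$ into $m$-sets. Averaging over these partitions gives $\mu\le\frac{t-2}{t-1}\binom Nm$, and the family $\binom{[N-1]}m$ attains this. So the limit in (a) equals $t-1$, and Theorem \ref{thm:const} is indeed a case of Theorem \ref{thm:general}.

\section{Preliminaries for the lower bound}

In this section and the next we assume $N-\lambda+1=(t-1)m$. We need a code in which
\begin{equation}\label{eqn:goal}
|\col(X)|<(t-1)m\quad\text{for every set $X$ of $t$ codewords}.
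\end{equation}

\subsection{Intuition}

For \eqref{eqn:upper} to be nearly tight, two things must happen. Almost every word must fail to own exactly $\mu$ sets, and almost every cell must be owned. So the cells that lie in several words must be rare, and each must lie in many words. This suggests fixing an extremal family $\mc I$ and giving the gadget one free parameter for each $S\in\mc I$, where changing that parameter changes exactly the coordinates outside $S$. The code \eqref{eqn:example} arises in this way from $\mc I=\{12,13,23\}$.

As in the warm-up, cells assembled from different words of the gadget should be sharable. For $t\ge4$, however, unrestricted sharing fails. Suppose $x,y$ lie in one copy and agree on $S$, while $x',y'$ lie in another and agree on $S'$. Suppose also that one cell, with support $T$, can be assembled both from $x,y$ and from $x',y'$. If $S,S',T$ are disjoint, these four words collide in $3m$ coordinates. We prevent this by giving each sharable cell a \emph{label} that forces $S=S'$.

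\subsection{Tools and notation}

Hypergraphs may have parallel edges. A \emph{conflict system} for a hypergraph $\mc H$ is a family $\mc C$ of matchings of $\mc H$, each of size at least $2$, called \emph{conflicts}. A matching is \emph{$\mc C$-free} if it contains no conflict. We write $\Delta_{j,j'}(\mc C)$ for the largest number of conflicts of size $j$ that contain $j'$ given edges of $\mc H$.

\begin{theorem}[Delcourt and Postle {\cite[Corollary 1.17]{DP}}]\label{thm:DP}
For all integers $R,g\ge2$ and real $\beta>0$ there are $D_0$ and $\alpha>0$ such that the following holds for $D\ge D_0$. Let $\mc H$ be a hypergraph with edges of size at most $R$, and let $\mc C$ be a conflict system for $\mc H$ with conflicts of size at most $g$. Suppose that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} every vertex of $\mc H$ lies in at most $D$ edges,
\item\label{H2} every two vertices of $\mc H$ lie in at most $D^{1-\beta}$ common edges,
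\end{enumerate}
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\Delta_{j,1}(\mc C)\le\alpha D^{j-1}\log D$ for $2\le j\le g$,
\item\label{C2} $\Delta_{j,j'}(\mc C)\le D^{j-j'-\beta}$ for $2\le j'<j\le g$, and
\item\label{C3} $\Delta_{2,1}(\mc C)\le D^{1-\beta}$.
\end{enumerate}
Then $\mc H$ has a $\mc C$-free matching of size at least $(1-D^{-\alpha})|E(\mc H)|/D$.
\end{theorem}

In place of \ref{C3}, the statement in \cite{DP} asks that two parameters, the maximum $2$-codegree and the maximum common $2$-degree, be at most $D^{1-\beta}$. Both are at most $\Delta_{2,1}(\mc C)$.

\begin{theorem}[McDiarmid \cite{McD}]\label{thm:mcd}
Let $Y$ be a function of finitely many independent random variables, and suppose that changing the $i$th of them changes $Y$ by at most $b_i$. Then $\mathbb P(|Y-\mathbb EY|\ge s)\le2\exp(-2s^2/\sum_i b_i^2)$ for all $s>0$.
\end{theorem}

\subsection{The gadget}

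Fix a family $\mc I\subseteq\binom{[N]}m$ of size $\mu$ with no $t-1$ pairwise disjoint members, and fix an integer $k\ge2$. For $i\in[N]$ put
\[
\mc I_i=\{S\in\mc I: i\notin S\}\qquad\text{and}\qquad V_i=[k]^{\mc I_i}.
\]
The set $V_i$ is the alphabet of the gadget in coordinate $i$. To each function $\omega:\mc I\to[k]$ we assign the word whose $i$th symbol is the restriction of $\omega$ to $\mc I_i$. If $\omega(S)\ne\omega'(S)$, then the two words differ in every coordinate outside $S$. Since $N>m$, we get $k^\mu$ distinct words. They form the \emph{gadget} $\Gamma$, and we identify each word with its function $\omega$. For $m=\lambda=1$ this is essentially the Hamming graph construction of Shangguan and Ge \cite{SG}.

We say that $X\subseteq\Gamma$ \emph{varies at} $S\in\mc I$ if $\omega(S)$ is not constant over $\omega\in X$.

\begin{lemma}\label{lem:gadget}
Let $X\subseteq\Gamma$ be nonempty.
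\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} We have $|\col(X)|\le(|X|-1)m$.
\item\label{G2} If $|X|=t$, this inequality is strict.
\item\label{G3} If equality holds in \ref{G1} and $X$ varies at $S$, then $S\subseteq\col(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the partition of $X$ into one class. While some class has two elements, choose a set in $\mc I$ at which that class varies, and refine the partition according to the value at this set. Each step increases the number of classes. So we stop with sets $S_1,\dots,S_r$, where $r\le|X|-1$, such that any two members of $X$ differ at some $S_j$. These two members can agree only in coordinates of $S_j$, and therefore
\[
\col(X)\subseteq S_1\cup\dots\cup S_r.
\]
This gives \ref{G1}. It also gives \ref{G2}, because $\mc I$ has no $t-1$ disjoint members. For \ref{G3}, take $S_1=S$ and note that equality in \ref{G1} forces $\col(X)=S_1\cup\dots\cup S_r$.
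\end{proof}

The points of the gadget are the pairs $(i,a)$ with $a\in V_i$, and there are $v:=\sum_i|V_i|\ge N>m$ of them. A \emph{gadget cell} is a set $\{(i,a_i):i\in T\}$ of such points with $|T|=m$. It is \emph{occupied} if it is contained in a word of $\Gamma$, and \emph{mixed} otherwise.

A gadget cell is occupied exactly when the partial functions $a_i$ agree wherever two of them are defined. In that case it amounts to a function on $\bigcup_{i\in T}\mc I_i=\mc I\setminus\{T\}$. So the number of occupied cells is
\begin{equation}\label{eqn:R}
R:=k^\mu\left(\binom Nm-\mu+\frac\mu k\right).
\end{equation}
For a mixed cell there are $i,i'\in T$ and $S\in\mc I_i\cap\mc I_{i'}$ with $a_i(S)\ne a_{i'}(S)$. We fix one such $S$ and call it the \emph{label} of the cell. The following is immediate.
\begin{enumerate}[label=\textup{(G4)}]
\item\label{G4} If every point of a mixed cell lies in some word of $X\subseteq\Gamma$, then $X$ varies at the label of that cell.
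\end{enumerate}

\section{The packing}

We now prove the lower bound in Theorem \ref{thm:general}(a). Fix $k\ge2$ and $0<\eta<1$. Implicit constants in this section may depend on $N,t,k$ and $\eta$.

\subsection{Setting up the application of Theorem \ref{thm:DP}}

We assign a random status to each cell of $[q]^N$, independently. It is \emph{private} with probability $1-\eta$. For each $S\in\binom{[N]}m$, it is \emph{sharable with label $S$} with probability $\eta/\binom Nm$.

A \emph{placement} $\psi$ consists of a permutation $\pi$ of $[N]$ and injections $\phi_i:V_i\to[q]$ for $i\in[N]$. It sends the point $(i,a)$ to $(\pi(i),\phi_i(a))$, so it sends words to words and gadget cells to cells. For $X\subseteq\Gamma$ we have $\col(\psi(X))=\pi(\col(X))$. We call $\psi$ \emph{valid} if
\begin{enumerate}
\item it sends every occupied cell to a private cell, and
\item it sends every mixed cell with label $S$ to a sharable cell with label $\pi(S)$.
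\end{enumerate}

Let $\mc H$ be the $R$-uniform hypergraph whose vertices are the private cells, with one edge for each valid placement. This edge consists of the images of the occupied cells, and we identify it with the placement. If $\psi,\psi'$ are disjoint edges, then $\psi(\Gamma)$ and $\psi'(\Gamma)$ have no word in common.

Call a matching $\{\psi_1,\dots,\psi_j\}$ with $2\le j\le t$ \emph{dangerous} if there are nonempty sets $X_i\subseteq\psi_i(\Gamma)$ whose union $X$ satisfies
\begin{equation}\label{eqn:danger}
|\col(X)|\ge(|X|-1)m.
\end{equation}
Let $\mc C$ be the family of dangerous matchings that are minimal under inclusion.

\begin{prop}\label{prop:valid}
If $\mc M$ is a $\mc C$-free matching in $\mc H$, then $\bigcup_{\psi\in\mc M}\psi(\Gamma)$ has $k^\mu|\mc M|$ words and satisfies \eqref{eqn:goal}.
\end{prop}

\begin{proof}
The copies $\psi(\Gamma)$ are disjoint, which gives the size. Suppose a set $X$ of $t$ words has $|\col(X)|\ge(t-1)m$. By \ref{G2}, $X$ does not lie in one copy. So the placements whose copies meet $X$ form a dangerous matching, and this contains a conflict.
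\end{proof}

\subsection{Checking the conditions of Theorem \ref{thm:DP}}

The number $Z$ of placements is $\Theta(q^v)$. The number whose image contains $s$ given points is $O(q^{v-s})$. Every placement is valid with the same probability $P>0$, which does not depend on $q$. Put
\[
d=\frac{ZRP}{(1-\eta)\binom Nm q^m}=\Theta(q^{v-m}),\qquad D=(1+q^{-1/4})d,\qquad\beta=\frac1{2(v-m)}.
\]
Then $D^{-\beta}=\Theta(q^{-1/2})$.

\begin{claim}\label{clm:deg}
With high probability there are $(1-\eta+o(1))\binom Nm q^m$ private cells, and each has degree $(1\pm q^{-1/4})d$ in $\mc H$. In particular \ref{H1} holds.
\end{claim}

\begin{proof}
The first statement follows from Chebyshev's inequality. For the second, fix a cell $e$ and condition on it being private. By symmetry, exactly $ZR/(\binom Nm q^m)$ placements send an occupied cell to $e$. Each is valid with conditional probability $P/(1-\eta)$, so the expected degree of $e$ is $d$.

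For $1\le s\le m$ there are $O(q^s)$ cells $f$ with $|f\setminus e|=s$. Changing the status of such a cell affects only placements whose image contains $e\cup f$, and there are $O(q^{v-m-s})$ of these. So we may apply Theorem \ref{thm:mcd} with
\[
\sum_f b_f^2=\sum_{s=1}^m O\big(q^s\cdot q^{2(v-m-s)}\big)=O(d^2/q).
\]
The degree of $e$ thus deviates from $d$ by $q^{-1/4}d$ or more with probability $\exp(-\Omega(q^{1/2}))$. A union bound over the $O(q^m)$ cells finishes the proof.
\end{proof}

From now on we fix statuses for which Claim \ref{clm:deg} holds. Two distinct cells cover at least $m+1$ points, so they lie in $O(q^{v-m-1})=O(D/q)$ common edges. This verifies \ref{H2}.

To count conflicts we record where the copies touch. Let $\{\psi_1,\dots,\psi_j\}$ be a conflict, choose $X_1,\dots,X_j$ and $X$ as in \eqref{eqn:danger}, and put $I_i=\col(X_i)$. For each coordinate $h\in\col(X)\setminus\bigcup_i I_i$, choose two words of $X$ that agree in coordinate $h$. They belong to different sets $X_i$ and $X_{i'}$, and we call their common point in coordinate $h$ a \emph{link} between $i$ and $i'$. Different links lie in different coordinates. For nonempty $J\subseteq[j]$, let $c(J)$ be the number of links between two members of $J$.

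\begin{claim}\label{clm:links}
The links of every conflict satisfy the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c([j])\ge(j-1)m$.
\item $c([j])-c(J)\ge(j-|J|)m+1$ whenever $2\le|J|<j$.
\item If $j=2$, then $c([j])\ge m+1$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $X_J=\bigcup_{i\in J}X_i$ and
\[
\sigma(J)=\sum_{i\in J}(|X_i|-1)m-\Big|\bigcup_{i\in J}I_i\Big|.
\]
By \ref{G1}, $\sigma$ is nonnegative and does not decrease when $J$ grows. We have $|\col(X_J)|\ge|\bigcup_{i\in J}I_i|+c(J)$, with equality for $J=[j]$. Hence
\begin{equation}\label{eqn:excess}
|\col(X_J)|-(|X_J|-1)m\ \ge\ c(J)-(|J|-1)m-\sigma(J),
\end{equation}
again with equality for $J=[j]$. Now \eqref{eqn:danger} gives
\begin{equation}\label{eqn:total}
c([j])\ge(j-1)m+\sigma([j]),
\end{equation}
which proves (i).

If $2\le|J|<j$, then by minimality the left side of \eqref{eqn:excess} is negative. So $c(J)\le(|J|-1)m+\sigma(J)-1$. Subtracting this from \eqref{eqn:total} and using $\sigma(J)\le\sigma([j])$ proves (ii).

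For (iii), suppose that $j=2$ and there are exactly $m$ links. Then \eqref{eqn:total} gives $\sigma([2])=0$. This means that $I_1\cap I_2=\emptyset$ and that $|I_i|=(|X_i|-1)m$ for $i=1,2$. The $m$ links form a cell $e$, and each point of $e$ lies both in a word of $X_1$ and in a word of $X_2$. In particular, $e$ is the image of a gadget cell under each of $\psi_1$ and $\psi_2$.

If $e$ is private, then by validity both of these gadget cells are occupied. So $e$ is a common vertex of the edges $\psi_1$ and $\psi_2$, which is impossible in a matching.

Suppose instead that $e$ is sharable with label $S$. By validity, $\psi_1^{-1}(e)$ is a mixed cell with label $\pi_1^{-1}(S)$, where $\pi_1$ is the permutation of $\psi_1$. By \ref{G4}, the set $\psi_1^{-1}(X_1)$ varies at this label. Then \ref{G3} gives $S\subseteq I_1$. The same argument gives $S\subseteq I_2$, contradicting $I_1\cap I_2=\emptyset$.
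\end{proof}

\begin{claim}\label{clm:conf}
Conditions \ref{C1}--\ref{C3} hold with $g=t$ when $q$ is large.
\end{claim}

\begin{proof}
Fix edges $\psi_1,\dots,\psi_{j'}$ with $1\le j'<j$, and put $J=[j']$. We count the ways to extend them to a conflict $\{\psi_1,\dots,\psi_j\}$. There are $O(1)$ choices for the permutations of the new placements. There are also $O(1)$ ways to specify, for each link, the two placements it joins and the gadget point that represents it in each.

It remains to choose $(j-j')v$ symbols, one for each gadget point of each new placement. A link not counted by $c(J)$ forces one of these symbols to equal either another of them or a symbol that is already fixed. These equations concern different coordinates, so they involve disjoint sets of unknowns. Hence each such specification allows at most
\[
q^{(j-j')v-(c([j])-c(J))}
\]
choices. Recall that $D=\Theta(q^{v-m})$, and note that $c(J)=0$ when $j'=1$. The three parts of Claim \ref{clm:links} now give, in order,
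\[
\Delta_{j,1}(\mc C)=O(D^{j-1}),\qquad\Delta_{j,j'}(\mc C)=O(D^{j-j'}/q)\quad(j'\ge2),\qquad\Delta_{2,1}(\mc C)=O(D/q).
\]
These bounds suffice, since $\log D\to\infty$ and $1/q=o(D^{-\beta})$.
\end{proof}

By Claim \ref{clm:deg} we have $|E(\mc H)|/D=(1-\eta+o(1))\binom Nm q^m/R$. Theorem \ref{thm:DP}, Proposition \ref{prop:valid} and \eqref{eqn:R} therefore give
\[
p_t(N,q,\lambda)\ge(1-\eta-o(1))\,\frac{\binom Nm}{\binom Nm-\mu+\mu/k}\,q^m.
\]
Letting $\eta\to0$ and $k\to\infty$, and recalling \eqref{eqn:upper}, completes the proof of Theorem \ref{thm:general}(a).

\section{The exponent}

It remains to prove the lower bound in Theorem \ref{thm:general}(b). We drop the divisibility assumption and put $a=m-1$. Then $(t-1)a\le N-\lambda$ and $a+1\le N$, so the following is enough.

\begin{prop}\label{prop:exp}
Let $0\le a<N$. There is a code $C\subseteq[q]^N$ with at least $q^{a+1}\exp(-O((\log q)^{2/3}))$ words such that $|\col(X)|\le(|X|-1)a$ for all $X\subseteq C$ with $2\le|X|\le t$.
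\end{prop}

For $a=0$ the constant words will do, so assume $a\ge1$. As in \cite{AFS,SG,WZG}, the coordinates of our words are linear forms, evaluated on a set that avoids certain equations. We will find suitable forms for each forbidden configuration separately, and then make one system of forms agree with each of them modulo a different prime.

\subsection{Forms for one pattern}

A nonempty set $F$ of edges in a loopless multigraph is \emph{overfull} if $|F|>a(|V(F)|-1)$, where $V(F)$ is the set of their endpoints. A \emph{pattern} is a loopless multigraph $M$ on $[r]$, with $2\le r\le t$ and no isolated vertices, such that $E(M)$ is overfull and no proper subset of $E(M)$ is. We also require that the edges be named by distinct elements of $[N]$. There are finitely many patterns.

By minimality, a pattern has exactly $a(r-1)+1$ edges. Nash-Williams \cite{NW} proved that a multigraph with no overfull set is a union of $a$ forests. So deleting any one edge from a pattern leaves $a$ edge-disjoint spanning trees.

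The step from trees to determinants in the next proof is familiar from rigidity theory \cite{Wh} and from list decoding \cite{GLSTW}.

\begin{lemma}\label{lem:forms}
For every pattern $M$ on $[r]$ there are vectors $\ell^M_e\in\Z^{a+1}$, $e\in E(M)$, such that the following holds for all sufficiently large primes $K$. Let $z_1,\dots,z_r\in\mathbb F_K^{a+1}$ have last entries $y_1,\dots,y_r$, and suppose that $\ell^M_e\cdot(z_u-z_w)=0$ for every edge $e$ with ends $u,w$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y_1+\dots+y_{r-1}=(r-1)y_r$, and
\item if $y_1=\dots=y_r$, then $z_1=\dots=z_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges. For an edge $e$ from $u$ to $w$, let $\partial e\in\Z^r$ have entry $1$ at $u$, entry $-1$ at $w$, and zeros elsewhere. These vectors lie in the space $U\subseteq\mathbb Q^r$ of vectors with sum zero. Given $\gamma_e\in\mathbb Q^a$ for each $e$, consider the $a(r-1)+1$ vectors $\gamma_e\otimes\partial e$ in the space $\mathbb Q^a\otimes U$, which has dimension $a(r-1)$.

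For each edge $f$, the determinant of the vectors with $e\ne f$ is a polynomial in the entries of the $\gamma_e$. It is not the zero polynomial. Indeed, split $M-f$ into $a$ spanning trees and let $\gamma_e$ be the $j$th unit vector on the $j$th tree; the resulting vectors form a basis. So we can choose $\gamma_e\in\Z^a$ that make all these determinants nonzero.

The vectors $\gamma_e\otimes\partial e$ satisfy a nontrivial linear relation with integer coefficients $c_e$. No $c_f$ is zero, since the vectors with $e\ne f$ are independent. After replacing each $\gamma_e$ by $c_e\gamma_e$, the vectors still span $\mathbb Q^a\otimes U$, and now
\begin{equation}\label{eqn:circ}
\sum_e\gamma_e\otimes\partial e=0.
\end{equation}
As $M$ is connected, we can send one unit of flow from each vertex $u<r$ to $r$. This gives integers $\theta_e$ with
\begin{equation}\label{eqn:flow}
\sum_e\theta_e\,\partial e=(1,\dots,1,-(r-1)).
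\end{equation}
Put $\ell^M_e=(\gamma_e,\theta_e)$.

Add up the equations $\ell^M_e\cdot(z_u-z_w)=0$ over all oriented edges. By \eqref{eqn:circ} the first $a$ entries cancel, and by \eqref{eqn:flow} what remains is (i).

If the $y_u$ are all equal, the equations become $\gamma_e\cdot(z'_u-z'_w)=0$, where $z'_u$ consists of the first $a$ entries of $z_u$. This is an integer system in the $a(r-1)$ entries of the vectors $z'_u-z'_r$. By the spanning property it has a nonzero minor of order $a(r-1)$. If $K$ does not divide this minor, the only solution over $\mathbb F_K$ is zero, which proves (ii).
\end{proof}

The equation in (i) is handled by Behrend's construction \cite{Beh}.

\begin{lemma}\label{lem:behrend}
For every large $K$ there is a set $B\subseteq\{0,\dots,K-1\}$ of size $K\exp(-O(\sqrt{\log K}))$ with the following property. If $2\le r\le t$ and $b_1,\dots,b_r\in B$ satisfy $b_1+\dots+b_{r-1}\equiv(r-1)b_r\pmod K$, then $b_1=\dots=b_r$.
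\end{lemma}

\begin{proof}
Let $s=\lfloor\sqrt{\log K}\rfloor$ and $H=\lfloor(K/t)^{1/s}/t\rfloor$. Consider the $H^s$ integers that have $s$ digits in base $tH$, all smaller than $H$, with leading zeros allowed. The sum of the squares of the digits takes at most $sH^2$ values. Let $B$ consist of the integers with the most common value, so that $|B|\ge H^{s-2}/s=K\exp(-O(\sqrt{\log K}))$.

Members of $B$ are smaller than $K/t$, so the congruence is an equality. No carries occur, so the digit vector of $b_r$ is the average of the other digit vectors. All of these vectors lie on one sphere, and hence they coincide.
\end{proof}

\subsection{Combining the patterns}

We impose the equations one digit at a time, as in Ruzsa \cite{Ruz}, but use a different base for each pattern.

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Choose distinct primes $K_M$, one for each pattern $M$, with $\log K_M=\Theta((\log q)^{2/3})$. Let $K^*$ be their product. By the Chinese remainder theorem there are $\ell_1,\dots,\ell_N\in\{0,\dots,K^*-1\}^{a+1}$ such that
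\[
\ell_i\equiv\ell^M_i\pmod{K_M}\qquad\text{whenever $M$ has an edge named $i$}.
\]
Put $L=\lfloor q/((a+1)K^*)\rfloor$, so that $L=q\exp(-O((\log q)^{2/3}))$. To each $x\in\{0,\dots,L-1\}^{a+1}$ we assign the word $(\ell_1\cdot x,\dots,\ell_N\cdot x)$. Its symbols lie in $\{0,\dots,q-1\}$, which we use as the alphabet.

For each $M$, let $B_M$ be the set from Lemma \ref{lem:behrend} with $K=K_M$. Let $h_M=O((\log q)^{1/3})$ be the least integer with $K_M^{h_M}\ge L$. Let $Y_M$ be the set of residues modulo $K_M^{h_M}$ whose $h_M$ digits in base $K_M$ all lie in $B_M$. The density of $Y_M$ among all residues is
\[
(|B_M|/K_M)^{h_M}=\exp\big(-O((\log q)^{2/3})\big).
\]
Choose a uniformly random residue $s_M$ for each $M$, independently, and put
\[
Y=\{0\le y<L:\ y+s_M\in Y_M\text{ for every pattern }M\}.
\]
Taking expectations, we can fix the $s_M$ so that $|Y|\ge L\exp(-O((\log q)^{2/3}))$. Let $W=\{0,\dots,L-1\}^a\times Y$.

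We claim that distinct vectors $x_1,\dots,x_r\in W$ never \emph{realize} a pattern $M$ on $[r]$, meaning that $\ell_i\cdot x_u=\ell_i\cdot x_w$ for every edge $i$ with ends $u,w$. Suppose they do, and write $K=K_M$. Let $K^h$ be the largest power of $K$ that divides all entries of all the vectors $x_u-x_r$. Some entry is nonzero and has absolute value less than $L$, so $h<h_M$. The integer vectors
\[
z_u=(x_u-x_r)/K^h
\]
are not all zero modulo $K$, and their reductions modulo $K$ satisfy the hypothesis of Lemma \ref{lem:forms}.

Add $s_M$ to the last entry of each $x_u$. The resulting residues lie in $Y_M$, and they agree in their digits in positions $0,\dots,h-1$. Let $b_u\in B_M$ be the digit in position $h$. Then the last entry of $z_u$ is congruent to $b_u-b_r$ modulo $K$. Lemma \ref{lem:forms}(i) gives
\[
b_1+\dots+b_{r-1}\equiv(r-1)b_r\pmod K,
\]
so the $b_u$ are all equal. By Lemma \ref{lem:forms}(ii), every $z_u$ is congruent to $z_r=0$. This contradiction proves the claim.

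Let $C$ be the set of words assigned to $W$. Two vertices joined by $a+1\le N$ parallel edges form a pattern, so distinct vectors give distinct words. Thus $|C|=L^a|Y|$, which is as large as required.

Finally, suppose $X\subseteq C$ has $2\le|X|\le t$ and $|\col(X)|>(|X|-1)a$. For each $i\in\col(X)$, join two words of $X$ that agree in coordinate $i$ by an edge named $i$. These edges form an overfull set. A minimal overfull subset is a pattern realized by distinct vectors of $W$, contrary to the claim.
\end{proof}

This completes the proof of Theorem \ref{thm:general}, and with it those of Theorems \ref{thm:const} and \ref{thm:exp} and Corollary \ref{cor:shf}.

\section{Concluding remarks}

When $t-1$ does not divide $N$, we have determined $p_t(N,q)$ only up to a factor $\exp(O((\log q)^{2/3}))$. Its order of magnitude remains open, and already for $t=N=3$ this is a problem of Ruzsa--Szemer\'edi type \cite{SG}. The proof of Proposition \ref{prop:exp} relies on each coordinate naming at most one edge of a pattern, so that every edge can have its own form. For this reason it does not apply directly to the Brown--Erd\H{o}s--S\'os problem, where one coordinate may account for many coincidences.

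For $\lambda>1$, the constant in Theorem \ref{thm:general}(a) is explicit whenever $\mu(N,m,t-1)$ is known. For example, when $t=3$ the Erd\H{o}s--Ko--Rado theorem gives $p_3(N,q,N-2m+1)=(N/(N-m)+o(1))q^m$ for all $N\ge2m$. In general, the value of $\mu$ is the subject of the Erd\H{o}s matching conjecture, which also governs the constant for frameproof codes \cite{LMS}.

Finally, our packing lets $k$ and $1/\eta$ grow arbitrarily slowly, so it gives no useful bound on the error term in Theorem \ref{thm:const}. It would be interesting to find the order of this term, and to find explicit codes with $(t-1-o(1))q^m$ words for $m\ge2$.

\begin{thebibliography}{99}

\bibitem{AFS} N. Alon, E. Fischer and M. Szegedy, Parent-identifying codes, \emph{J. Combin. Theory Ser. A} 95 (2001), 349--359.

\bibitem{AS} N. Alon and U. Stav, New bounds on parent-identifying codes: the case of multiple parents, \emph{Combin. Probab. Comput.} 13 (2004), 795--807.

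\bibitem{BCEKZ} A. Barg, G. Cohen, S. Encheva, G. Kabatiansky and G. Z\'emor, A hypergraph approach to the identifying parent property: the case of multiple parents, \emph{SIAM J. Discrete Math.} 14 (2001), 423--431.

\bibitem{BBDK} L. Bassalygo, M. Burmester, A. Dyachkov and G. Kabatianskii, Hash codes, \emph{Proc. IEEE Int. Symp. Inform. Theory} (1997).

\bibitem{BT} M. Bazrafshan and Tran van Trung, Bounds for separating hash families, \emph{J. Combin. Theory Ser. A} 118 (2011), 1129--1135.

\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{BCD} P. Bennett, R. Cushman and A. Dudek, The generalized Ramsey number $f(n,5,8)=\frac67n+o(n)$, arXiv:2408.01535.

\bibitem{B00} S. R. Blackburn, Perfect hash families: probabilistic methods and explicit constructions, \emph{J. Combin. Theory Ser. A} 92 (2000), 54--60.

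\bibitem{B03} S. R. Blackburn, Frameproof codes, \emph{SIAM J. Discrete Math.} 16 (2003), 499--510.

\bibitem{BESZ} S. R. Blackburn, T. Etzion, D. R. Stinson and G. M. Zaverucha, A bound on the size of separating hash families, \emph{J. Combin. Theory Ser. A} 115 (2008), 1246--1256.

\bibitem{BW} S. R. Blackburn and P. R. Wild, Optimal linear perfect hash families, \emph{J. Combin. Theory Ser. A} 83 (1998), 233--250.

\bibitem{DP} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{FF} P. Frankl and Z. F\"uredi, Colored packing of sets, \emph{Ann. Discrete Math.} 34 (1987), 165--178.

\bibitem{FK} M. L. Fredman and J. Koml\'os, On the size of separating systems and families of perfect hash functions, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 61--68.

\bibitem{GSW} G. Ge, C. Shangguan and X. Wang, Some intriguing upper bounds for separating hash families, \emph{Sci. China Math.} 62 (2019), 269--282.

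\bibitem{G19} S. Glock, Triple systems with no three triples spanning at most five points, \emph{Bull. Lond. Math. Soc.} 51 (2019), 230--236.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn and L. Lichev, Conflict-free hypergraph matchings, \emph{J. Lond. Math. Soc.} 109 (2024).

\bibitem{GJKKLP} S. Glock, F. Joos, J. Kim, M. K\"uhn, L. Lichev and O. Pikhurko, On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os, \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024).

\bibitem{GLSTW} Z. Guo, R. Li, C. Shangguan, I. Tamo and M. Wootters, Improved list-decodability and list-recoverability of Reed--Solomon codes via tree packings, \emph{SIAM J. Comput.} 53 (2024).

\bibitem{LMS} M. Liu, Z. Ma and C. Shangguan, Near optimal constructions of frameproof codes, preprint (2024).

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 148--188.

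\bibitem{Meh} K. Mehlhorn, On the program size of perfect and universal hash functions, \emph{Proc. 23rd FOCS} (1982), 170--175.

\bibitem{NW} C. St.\,J. A. Nash-Williams, Decomposition of finite graphs into forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{Ruz} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} 65 (1993), 259--282.

\bibitem{SG} C. Shangguan and G. Ge, Separating hash families: a Johnson-type bound and new constructions, \emph{SIAM J. Discrete Math.} 30 (2016), 2243--2264.

\bibitem{WZG} X. Wei, X. Zhang and G. Ge, Separating hash families with large universe, \emph{J. Combin. Theory Ser. A} (2025).

\bibitem{Wh} W. Whiteley, The union of matroids and the rigidity of frameworks, \emph{SIAM J. Discrete Math.} 1 (1988), 237--255.

\end{thebibliography}

\end{document}
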